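\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\odd}{b_{\mathrm{odd}}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The sl(N) graph invariant and the homology of its moduli space]{The quantum sl(N) graph invariant and the homology of its moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb and Zentner showed that the Euler characteristic of their moduli space of a colored trivalent graph is the quantum $\mathfrak{sl}(N)$ polynomial of the graph at $q=1$. They conjectured that the space has no homology in odd degrees. We disprove this for every $N\geq 3$: any finitely generated abelian group occurs as a summand in odd degree, and odd homology occurs even for braid-like graphs. We also extend their theorem from $q=1$ to the whole polynomial, which we recover from the tangent spaces at the fixed points of a torus action.
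\end{abstract}

\maketitle

\section*{Introduction}
Murakami, Ohtsuki, and Yamada \cite{MOY} compute the quantum $\mathfrak{sl}(N)$ invariant of a link from polynomials $P_N(\Gamma)$ attached to colored planar trivalent graphs. Lobb and Zentner \cite{LZ} attached to such a graph a compact space $\M_N(\Gamma)$, which is a space of $SU(N)$ representations of the graph complement. They proved that its Euler characteristic is $P_N(\Gamma)(1)$ when the colors are $1$ and $2$, and Grant \cite{G} removed the restriction on the colors.

Two ways of strengthening this are considered in \cite{LZ}. The first is to recover all of $P_N(\Gamma)$. The obvious candidate, the Poincar\'e polynomial, is ruled out there by an example. The second is to replace the Euler characteristic by the total rank of the homology. This follows if the homology lies in even degrees, and that was left as a conjecture, which to our knowledge has remained open.

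In this paper we address both. We recover $P_N(\Gamma)$, for all colors, from a complex structure and a torus action on $\M_N(\Gamma)$. We then show that the conjecture fails for every $N\geq3$, and that no torsion and no Betti number is excluded in either parity. The reason is that, in spite of planarity, these moduli spaces can encode arbitrary polynomial equations.

Section 1 has the statements and their relation to earlier work. The proofs occupy Section 2.

\section{Background and Results}

\subsection{Colored trivalent graphs and states}
A \emph{colored graph} is a finite oriented trivalent graph in the plane, possibly with circle components, whose edges are colored by positive integers. At each vertex the colors are $a$, $b$, $a+b$, and either the first two edges enter and the third leaves, or the reverse. A graph colored by $\{1,2\}$ is \emph{braid-like} if, up to isotopy in $S^2$, it comes from a closed braid diagram by expanding every crossing into a $2$-colored edge.

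A \emph{state} $\sigma$ gives each $a$-colored edge an $a$-element subset of $\{1,\dots,N\}$, so that at each vertex the largest subset is the disjoint union of the other two. For $i\neq j$, the edges whose subset contains exactly one of $i,j$ form a union $C_{ij}$ of disjoint circles. We orient it by reversing the edges that contain $j$. Let $n_{ij}(\sigma)$ be the number of counterclockwise circles in $C_{ij}$, so that $n_{ji}(\sigma)$ is the number of clockwise ones. We use Robert's form of the MOY state sum \cite[Theorem 2.6]{R}:
\begin{equation}\label{statesum}
P_N(\Gamma)=\sum_\sigma q^{\sum_{i<j}(n_{ij}(\sigma)-n_{ji}(\sigma))}.
\end{equation}

\subsection{The moduli space and the main theorems}
\begin{definition}[\cite{LZ}]
A \emph{decoration} of $\Gamma$ gives each $a$-colored edge an $a$-dimensional subspace of $\C^N$, so that at each vertex the largest subspace is the orthogonal direct sum of the other two. The space of decorations is $\M_N(\Gamma)$.
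\end{definition}

The theorem of Lobb--Zentner \cite[Theorem 1.5]{LZ} and Grant \cite{G} is
\begin{equation}\label{LZG}
\chi(\M_N(\Gamma))=P_N(\Gamma)(1).
\end{equation}
Our first result lifts it to all $q$. Let $T\subset GL_N(\C)$ be the diagonal torus, with coordinates $t_1,\dots,t_N$. Call the character $t_j/t_i$ \emph{positive} if $i<j$ and \emph{negative} if $i>j$.

\begin{theorem}\label{graded}
For every colored graph $\Gamma$, the space $\M_N(\Gamma)$ is $U(N)$-equivariantly homeomorphic to the space of points of a complex projective scheme $Q_N(\Gamma)$ with an action of $GL_N(\C)$. The fixed points of $T$ are the states. The Zariski tangent space at $\sigma$ is the sum of the characters $t_j/t_i$, $i\ne j$, with multiplicities $n_{ij}(\sigma)$. Hence, if $d_\pm(\sigma)$ are the dimensions of its positive and negative parts,
\[ P_N(\Gamma)=\sum_{\sigma\in Q_N(\Gamma)^T} q^{\,d_+(\sigma)-d_-(\sigma)}. \]
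\end{theorem}

The Euler characteristic is the number of fixed points, so $q=1$ gives \eqref{LZG}. When $Q_N(\Gamma)$ is smooth, the Bia\l ynicki-Birula decomposition \cite{BB} has one cell of complex dimension $d_+(\sigma)$ for each $\sigma$. This gives a sufficient condition for \cite[Hypothesis 1.4]{LZ} to hold.

\begin{corollary}
If the scheme $Q_N(\Gamma)$ is smooth of pure dimension $d$, then the Poincar\'e polynomial of $\M_N(\Gamma)$ is $q^dP_N(\Gamma)$.
\end{corollary}

We turn to \cite[Conjecture 1.6]{LZ}, which says that $H_i(\M_N(\Gamma))=0$ for all odd $i$. It holds for $N=2$. In that case the $1$-colored edges form disjoint circles, along each of which two orthogonal lines alternate, and $\M_2(\Gamma)$ is a product of copies of $\CP^1$. For larger $N$ we have the following, which is our main theorem.

\begin{theorem}\label{main}
Let $X$ be a smooth connected complex projective variety and $X^\circ\subset X$ a nonempty affine open subset, both defined over $\overline\Q$. There is a connected graph $\Gamma$, colored by $\{1,2\}$, with the following property. For every $N\geq3$ there is an integer $d$ such that, for all $j$, the restriction map on cohomology factors as
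\[ H^j(X;\Z)\longrightarrow H_{2d-j}(\M_N(\Gamma);\Z)\longrightarrow H^j(X^\circ;\Z). \]
\end{theorem}

A once-punctured elliptic curve already disproves the conjecture. Other choices of $X$ give more.

\begin{corollary}\label{groups}
Let $A$ be a finitely generated abelian group and $r\ge1$. There is a connected graph $\Gamma$, colored by $\{1,2\}$, such that for every $N\geq3$ the group $A$ is a direct summand of $H_i(\M_N(\Gamma);\Z)$ for $r$ consecutive values of $i$.
\end{corollary}

Restricting to the graphs that arise from closed braids does not save the conjecture.

\begin{theorem}\label{braids}
There is a braid-like graph $\Gamma$ such that $\M_N(\Gamma)$ has nonzero rational homology in some odd degree for every $N\geq3$. For each $N\geq3$ and each constant $K$ there is a braid-like graph $\Gamma$ with
\[ \dim H_*(\M_N(\Gamma);\Q)>K\cdot P_N(\Gamma)(1). \]
\end{theorem}

Our graphs are large. We do not determine the least odd degree in which homology can occur, and we make no claim about torsion for braid-like graphs.

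\subsection{Relation to representation spaces and configuration spaces}
By \cite{LZ,G}, $\M_N(\Gamma)$ is the space of representations $\pi_1(S^3\setminus\Gamma)\to SU(N)$ taking meridians to prescribed conjugacy classes, so our results apply to those spaces. For $N=3$, Frohman \cite{Fr} expressed the polynomial as a sum of Poincar\'e polynomials of subalgebras of the cohomology of irreducible components. His expression depends on a chosen sequence of skein reductions.

The scheme $Q_N(\Gamma)$ is the $GL_N$ version of the configuration space of a web introduced by Fontaine, Kamnitzer, and Kuperberg \cite{FKK}. The passage between lattices and orthogonal subspaces is the factorization of polynomial loops \cite{PS}, and a similar identification is used in \cite{CK}. What Theorem \ref{graded} adds is the tangent space calculation.

Encoding equations by incidences of points and lines goes back to von Staudt and underlies Mn\"ev's universality theorem \cite{Mn}. Belkale and Brosnan \cite{BeBr} used it to disprove a conjecture of Kontsevich on graph hypersurfaces, and Kapovich and Millson \cite{KM} proved a universality theorem for representation varieties of $3$-manifold groups. Two further things are needed here. The incidences must be arranged in the plane, which we do with a crossover; crossovers are a standard device in complexity theory \cite{GJS}. And the variety we encode appears only as an open part of a closed subspace of $\M_N(\Gamma)$, so we must show that it contributes to the homology of the whole.

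\section{Proofs}
Subsection \ref{lattices} proves Theorem \ref{graded} and is independent of the rest. After it we assume $N\geq3$ and that all colors are $1$ or $2$. Subsections \ref{chords} and \ref{diagrams} reduce Theorem \ref{main} to a problem about points and lines, which is solved in Subsections \ref{boxes}--\ref{equations}.

\subsection{Lattices}\label{lattices}
Put $\Lambda=\C[z]^N\subset \mathcal K=\C[z,z^{-1}]^N$. A \emph{lattice} is a $\C[z]$-submodule lying between $z^r\Lambda$ and $z^{-r}\Lambda$ for some $r$. A point of $Q_N(\Gamma)$ is a choice of lattice $L_F$ for each face $F$ of $\Gamma$, with $L_{F_0}=\Lambda$ for the unbounded face $F_0$, such that
\begin{equation}\label{edge}
zL_F\subset L_{F'}\subset L_F,\qquad \dim L_F/L_{F'}=a
\end{equation}
whenever an $a$-colored edge has $F$ on its left and $F'$ on its right. If $r$ is at least the number of faces, these conditions define a closed subscheme of a product of Grassmannians of $z^{-r}\Lambda/z^r\Lambda$, which does not depend on $r$.

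\begin{proof}[Proof of Theorem \ref{graded}]
For a subspace $D\subset\C^N$ with orthogonal projection $\pi_D$, put $\gamma_D=1-\pi_D+z^{-1}\pi_D$. Comparing coefficients shows that $\gamma_D\gamma_{D'}=\gamma_{D''}$ if and only if $D''$ is the orthogonal direct sum of $D$ and $D'$. So a decoration determines matrices $g_F$ by the rules $g_{F_0}=1$ and $g_F=g_{F'}\gamma_D$, where $D$ decorates an edge with $F$ on its left and $F'$ on its right. Setting $L_F=g_F\Lambda$ gives a continuous equivariant map $\M_N(\Gamma)\to Q_N(\Gamma)$.

A lattice can be written in at most one way as $g\Lambda$, with $g$ a product of matrices $\gamma_D^{\pm1}$. Indeed, two such $g$ differ by some $u\in GL_N(\C[z])$ which is unitary for $|z|=1$ and has $u(1)=1$. Then $u^{-1}=u^*$ is polynomial in both $z$ and $z^{-1}$, so $u=1$. Moreover, the lattices between $\Lambda$ and $z^{-1}\Lambda$ are the $\gamma_D\Lambda$, and those between $z\Lambda$ and $\Lambda$ are the $\gamma_D^{-1}\Lambda$. Working from face to face, a point of $Q_N(\Gamma)$ therefore determines unique matrices $g_F$, and so a unique decoration. The map is a bijection, and by compactness a homeomorphism.

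The fixed decorations are those by coordinate subspaces, that is, the states. Fix a state, and let $h_i(F)$ be the winding number about $F$ of the cycle formed by the edges containing $i$. Then $L_F=\bigoplus_i z^{-h_i(F)}\C[z]e_i$.

A tangent vector is a family of $\C[z]$-linear maps $\psi_F:L_F\to\mathcal K/L_F$ with $\psi_{F_0}=0$, subject to the linearization of \eqref{edge}. This says that $\psi_F$ and $\psi_{F'}$ induce the same map $L_{F'}\to\mathcal K/L_F$ and the same map $zL_F\to\mathcal K/L_{F'}$.

Fix $i,j,n$ and put $\delta=h_i-h_j$. The elementary matrix $e_i\mapsto z^ne_j$ has weight $t_j/t_i$. It induces a nonzero map $L_F\to\mathcal K/L_F$ exactly when $\delta(F)>n$. As $i,j,n$ vary, the nonzero maps of this kind form a basis. Let $c_F$ be the coefficient of our elementary matrix in $\psi_F$. At an edge, write $\epsilon_k=h_k(F)-h_k(F')\in\{0,1\}$. The first edge condition imposes $c_F=c_{F'}$ when $\delta(F')-\epsilon_j>n$, and the second imposes it when $\delta(F')+\epsilon_i-1>n$. Now
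\[ \max\{\delta(F')-\epsilon_j,\ \delta(F')+\epsilon_i-1\}=\min\{\delta(F),\delta(F')\}. \]
So $c$ is an arbitrary locally constant function on the region $\{\delta>n\}$ that vanishes on any unbounded component.

For $i=j$ this forces $c=0$. For $i\neq j$, the function $\delta$ is the winding number of $C_{ij}$. Taking the outer boundary gives a bijection from the bounded components of the regions $\{\delta>n\}$, $n\in\Z$, to the counterclockwise circles of $C_{ij}$. Thus $t_j/t_i$ has multiplicity $n_{ij}$, and the formula follows from \eqref{statesum}.
\end{proof}

\subsection{Chords and MOY move III}\label{chords}
We use Borel--Moore homology $H^\BM_*$, with integer coefficients unless stated otherwise; see \cite[\S19.1]{Fu}. It is ordinary homology for compact spaces. We need two standard facts.
\begin{itemize}
\item If $Y$ is closed in $Z$, a class $\theta\in H^k(Z,Z\setminus Y)$ defines a map $\theta\cap{}:H_i^\BM(Z)\to H^\BM_{i-k}(Y)$. On classes coming from $Y$ it is the cap product with $\theta|_Y$.
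\item (Leray--Hirsch.) If $f:E\to B$ is a $\CP^{n-1}$-bundle and $h\in H^2(E)$ restricts to a generator on each fiber, then $\eta\mapsto(f_*(h^j\cap\eta))_{0\leq j<n}$ is an isomorphism $H_*^\BM(E)\to\bigoplus_jH^\BM_{*-2j}(B)$.
\end{itemize}
Our spaces and subspaces are semialgebraic, so they can be triangulated.

A \emph{chord} of $\Gamma$ is an arc $s$ that meets $\Gamma$ only at its endpoints. These must lie in the interiors of $1$-colored edges, and $s$ must be to the left of both edges or to the right of both. Cutting at the endpoints divides one strand into an incoming piece $a$ and an outgoing piece $d$, and the other into an incoming piece $c$ and an outgoing piece $b$. Let $\Gamma_s$ be the graph in which $a$ is joined to $b$ and $c$ to $d$.

Let $\Gamma^s$ be obtained from $\Gamma$ by pushing one strand across the other along $s$, as in a Reidemeister II move, and expanding both crossings into $2$-colored edges. This inserts the square of MOY move III. It has two inner $1$-colored edges $x,x'$, and a decoration must satisfy
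\begin{equation}\label{square}
a\oplus x'=b\oplus x,\qquad c\oplus x=d\oplus x',
\end{equation}
all four sums being orthogonal. Here and below, the name of an edge also denotes its decoration and the resulting vector bundle.

Inside $\M_N(\Gamma^s)$ put
\[ Z_1=\{x=x'\},\qquad Z_2=\{a=d,\ b=c\},\qquad E=\{a=b=c=d\}. \]
Put $M_1=\M_N(\Gamma_s)$ and $M_2=\M_N(\Gamma)$. The locus where $a=b=c=d$ is the same space $V$ in each of them. Finally let $h=-c_1(x)$. Parts (i) and (ii) of the next lemma are the case analysis of \cite[\S2.4]{LZ}.

\begin{lemma}\label{branches}
\begin{enumerate}
\item[(i)] We have $\M_N(\Gamma^s)=Z_1\cup Z_2$ and $Z_1\cap Z_2=E$.
\item[(ii)] Forgetting the inner edges gives maps $Z_k\to M_k$. Over $V$ each is the $\CP^{N-2}$-bundle $E=\CP(a^\perp)\to V$. Away from $V$, the first is a $\CP^{N-3}$-bundle and the second is a homeomorphism.
\item[(iii)] On $Z_2\setminus E$ we have $h+c_1(a)=0$. On $Z_1\setminus E$ the part of
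\[ \big((1-h)(1+c_1(a))(1+c_1(c))\big)^{-1} \]
in $H^{2N-4}$ vanishes. This part is a monic polynomial of degree $N-2$ in $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=x'$, then \eqref{square} says that $a=b$, $c=d$, and $x$ is any line orthogonal to $a$ and $c$. If $x\neq x'$, then both planes in \eqref{square} equal $x+x'$, so $a=d\neq b=c$. In this case $x$ and $x'$ are the orthogonal complements of $b$ and $a$ in $a+b$. This gives (i) and (ii).

On $Z_2\setminus E$, both $x$ and $a$ are isomorphic to $(a+b)/b$. On $Z_1\setminus E$, the direct sum $x\oplus a\oplus c$ is a subbundle of $\C^N$. The quotient has rank $N-3$, so its Chern class $c_{N-2}$ vanishes. This gives (iii).
\end{proof}

Now let $S$ be a set of $k$ disjoint chords, and let $\Gamma^S$ be the result of inserting a square at each. Let $V(\Gamma,S)\subset\M_N(\Gamma)$ consist of the decorations that give the same line $a_s$ at both ends of $s$, for every $s\in S$. The following proposition lets us impose these equalities without losing homology.

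\begin{proposition}\label{survive}
Let $U\subset V(\Gamma,S)$ be a semialgebraic open set on which $c_1(a_s)=0$ for all $s\in S$. Then the restriction $H_i(V(\Gamma,S))\to H_i^\BM(U)$ factors through $H_{i+2k(N-2)}(\M_N(\Gamma^S))$.
\end{proposition}

\begin{proof}
Write $M=\M_N(\Gamma^S)$ and $V=V(\Gamma,S)$. Each chord gives a closed set $E_s\subset M$ and a class $h_s$ as above. The intersection $E=\bigcap_s E_s$ is a fiber product of $\CP^{N-2}$-bundles, with projection $p:E\to V$. Put $\omega=\prod_s h_s^{N-2}$. By Leray--Hirsch there is a homomorphism
\[ \tau:H_i(V)\to H_{i+2k(N-2)}(E)\qquad\text{with}\qquad p_*(\omega\cap\tau(\xi))=\xi. \]

Let $E'=p^{-1}(U)$. Choose an open set $M'\subset M$ with $M'\cap E=E'$ that deformation retracts onto $E'$. The line bundles $a$ and $c$ at each square have zero first Chern class on $E'$, and so on $M'$.

The set $M'\setminus E_s$ is the disjoint union of two relatively closed pieces, lying in the sets $Z_1$ and $Z_2$ for the chord $s$. By Lemma \ref{branches}(iii), $h_s^{N-2}$ vanishes on both pieces; for the second we use $N\geq3$. So $h_s^{N-2}$ lifts to $H^{2N-4}(M',M'\setminus E_s)$. The product of these lifts is a class $\theta\in H^{2k(N-2)}(M',M'\setminus E')$ which restricts to $\omega$ on $E'$. The composite
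\[ H_*(V)\xrightarrow{\ \tau\ }H_*(E)\to H_*(M)\to H_*^\BM(M')\xrightarrow{\ \theta\cap\ }H_*^\BM(E')\xrightarrow{\ p_*\ }H_*^\BM(U) \]
sends $\xi$ to the restriction of $p_*(\omega\cap\tau(\xi))=\xi$.
\end{proof}

The next inequality is needed only for Theorem \ref{braids}. Write $\odd$ for the sum of the odd rational Betti numbers.

\begin{proposition}\label{monotone}
For any chord $s$ of $\Gamma$,
\[ \odd(\M_N(\Gamma^s))\geq \odd(\M_N(\Gamma))+(N-2)\,\odd(\M_N(\Gamma_s)). \]
\end{proposition}

\begin{proof}
Consider $f:Z_k\to M_k$. Put $m=N-2$ if $k=1$, and $m=1$ if $k=2$. By Lemma \ref{branches}(iii), some monic polynomial of degree $m$ in $h$, with coefficients in $H^*(M_k)$, lifts to a class $\theta\in H^{2m}(Z_k,Z_k\setminus E)$. The maps
\[ \eta\mapsto f_*(h^j\cap\eta)\quad(0\le j<m),\qquad \eta\mapsto f_*(h^j\cap\theta\cap\eta)\quad(0\leq j<N-1-m) \]
combine to give $H_*(Z_k)\to H_*(M_k)^{m}\oplus H_*(V)^{N-1-m}$, with even shifts in degree.

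This extends to a map from the long exact sequence of $(Z_k,E)$ to the sum of $m$ copies of that of $(M_k,V)$ and $N-1-m$ copies of that of $(V,V)$. For the latter copies, note that the image of the connecting map dies in $H_*(Z_k)$. By Leray--Hirsch the map is an isomorphism on the terms $H_*(E)$ and $H_*^\BM(Z_k\setminus E)$. By the five lemma it is an isomorphism on $H_*(Z_k)$. Hence
\[ \odd(Z_1)=(N-2)\odd(M_1)+\odd(V),\qquad \odd(Z_2)=\odd(M_2)+(N-2)\odd(V). \]
Also $\odd(E)=(N-1)\odd(V)$. The Mayer--Vietoris sequence gives
\[ \odd(Z_1\cup Z_2)\geq\odd(Z_1)+\odd(Z_2)-\odd(E), \]
which is the claim.
\end{proof}

\subsection{Diagrams of points and lines}\label{diagrams}
From here on, \emph{points} and \emph{lines} of a configuration are meant projectively, in $\CP^{N-1}$. We identify them with subspaces of $\C^N$ of dimensions $1$ and $2$.

\begin{definition}
A \emph{diagram} $\D$ consists of two nonempty finite families of compact connected polygonal subsets of the plane, the \emph{point sets} and the \emph{line sets}. The members of each family are pairwise disjoint, and the union of all the sets is connected. A \emph{realization} assigns a point to each point set and a line to each line set, so that the point lies on the line whenever the two sets meet. The realizations form a complex projective algebraic set $R_N(\D)$.
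\end{definition}

\begin{proposition}\label{diagramgraph}
For every diagram $\D$ there are a connected graph $\Gamma$ and a set $S$ of disjoint chords, both independent of $N$, such that $V(\Gamma,S)$ is homeomorphic to $R_N(\D)$. Each bundle $a_s$ is isomorphic to $p$ or to $m/p$, for a point $p$ and an incident line $m$ of the realization.
\end{proposition}

\begin{proof}
We may assume that all the sets are embedded arcs crossing transversely. To arrange this, enlarge the sets to connected open neighborhoods without creating new intersections. Draw a small cross in each nonempty intersection, and join the arms belonging to each neighborhood by an embedded arc in general position.

Thicken each arc to a thin disc, which we call a strip. Define a height function equal to $1$ on the point strips, $2$ on the remaining parts of the line strips, and $0$ elsewhere. Let $\Gamma$ be the set where the height jumps. Color each edge by the size of the jump, and orient it with the higher side on its left. This is a connected colored graph with four vertices at each crossing. Draw chords across each point strip: one through each crossing, and one between each two consecutive crossings.

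The crossings cut each point arc into pieces. An element of $V(\Gamma,S)$ has a single $1$-dimensional subspace on both sides of each piece. It also has a single $1$-dimensional subspace $y$ on the two edges that run through each crossing.

Now walk along the left side of a line strip. At a crossing, the $2$-colored edges before and after it both carry $p\oplus y$, where $p$ belongs to the piece of the point arc on the left. The same holds on the right side, and the two sides share an edge at each end of the strip. So all the $2$-colored edges of the strip carry one subspace $m$. At each crossing, both adjacent pieces of the point arc then carry the orthogonal complement of $y$ in $m$. Thus each point arc carries one point $p$, and $p\subset m$ at each crossing.

Conversely, a realization gives an element of $V(\Gamma,S)$ if we take $y$ to be the orthogonal complement of $p$ in $m$.
\end{proof}

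\subsection{Boxes}\label{boxes}
A \emph{box} with $r$ rows is the rectangle $[0,8]\times[-1,r+2]$ containing the following sets, where $1\leq j\leq r$. The point sets are
\begin{gather*}
x_j=[0,1]\times\{j\},\qquad z_j=[3,5]\times\{j\},\qquad y_j=[7,8]\times\{j\},\\
P=\{2\}\times[0,r],\qquad P'=\{6\}\times[0,r],\\
t=\{4\}\times[r+1,r+2],\qquad o=\{4\}\times[-1,\epsilon],
\end{gather*}
and the line sets are
\begin{gather*}
u_j=[1,3]\times\{j\},\qquad v_j=[5,7]\times\{j\},\\
m=\{4\}\times[\tfrac12,r+1],\qquad n=[2,6]\times\{0\}.
\end{gather*}
We take $\epsilon=0$ for a \emph{dilation box} and $\epsilon=\frac12$ for a \emph{translation box}. The incidences are
\[ x_j,P,z_j\in u_j,\qquad z_j,P',y_j\in v_j,\qquad z_j,t\in m,\qquad P,P',o\in n, \]
together with $o\in m$ in a translation box. The sets $x_j,y_j,t,o$ reach the left, right, top and bottom sides, and are called \emph{terminals}. We describe row $j$ by writing $x_j\mapsto y_j$.

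We build diagrams from disjoint homeomorphic copies of boxes. The terminals are extended outside the boxes, and some are joined together, to form disjoint point sets called \emph{wires}. We then add one more line set $\ell$, which avoids the boxes and meets every wire. This is possible because the complement of the boxes is connected. In any realization, all the wires are then points of the line $\ell$.

Call a realization \emph{generic} at a box if
\[ m\neq\ell,\qquad P\notin\ell\cup m,\qquad P'\notin m,\qquad v_j\neq\ell\text{ for all }j,\qquad x_j\neq t\text{ for some }j. \]
These are open conditions. Given a basis $e_1,e_2$ of $\ell$, we write $\xi$ for the point $[\xi e_1+e_2]$ and $\infty$ for $[e_1]$.

\begin{lemma}\label{boxlemma}
Consider a generic realization of a box with $t=\infty$, and assume $o=0$ if it is a dilation box. There are unique $f\in\C^N\setminus\ell$ and $\lambda,\mu\in\C$ with
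\[ m=\langle e_1,f\rangle,\qquad P=[e_2+f],\qquad P'=[\mu e_1+e_2+\lambda f]. \]
They depend continuously on the realization, and $y_j=\lambda x_j+\mu$ for all $j$. In a translation box $o=\infty$ and $\lambda=1$. In a dilation box $\mu=0$.

Conversely, let $f,\lambda,\mu$ satisfy these conditions. Let $x_1,\dots,x_r\in\ell$ be not all $\infty$, and all finite if $\lambda=0$. Then these data come from a unique generic realization, which depends algebraically on them.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projective plane spanned by $\ell$ and $P$. It contains $u_j=\langle x_j,P\rangle$ and $n=\langle o,P\rangle$, and so it contains $z_j$ and $P'$. If $x_j\neq t$ then $t\notin u_j$, so $z_j\neq t$ and $m=\langle t,z_j\rangle\subset\Pi$. As vector spaces $\Pi=\C e_2\oplus m$. Since $P,P'\notin m$ and $P\notin\ell$, this gives $f,\lambda,\mu$.

For $x_j=[\alpha e_1+\beta e_2]$, the equations $z_j=u_j\cap m$, $v_j=\langle z_j,P'\rangle$ and $y_j=v_j\cap\ell$ give
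\begin{equation}\label{rows}
z_j=[\beta f-\alpha e_1],\qquad y_j=[(\lambda\alpha+\mu\beta)e_1+\beta e_2].
\end{equation}
Here $v_j=\ell$ only when $\lambda=\beta=0$. In a translation box, $o=m\cap\ell=\infty$. The incidence $P'\in\langle o,P\rangle$ means $\lambda=1$ when $o=\infty$, and $\mu=0$ when $o=0$. The same formulas prove the converse.
\end{proof}

\subsection{The crossover}\label{crossover}
Two wires are not allowed to cross, so we need a substitute for a crossing. The \emph{crossover} consists of three translation boxes, wired as follows. Rows are listed from bottom to top, and a dash stands for a short wire joined to nothing else.
\[
\begin{array}{c|l|c|c}
 & \text{rows} & t & o\\ \hline
B_1 & a\mapsto a_1,\quad b'\mapsto b'',\quad s\mapsto s_1 & - & b\\
B_2 & s_1\mapsto s_2,\quad s\mapsto s_3 & b' & b''\\
B_3 & a_1\mapsto a',\quad s_2\mapsto s_3 & - & b
\end{array}
\]
Figure \ref{crossfig} shows that the wires can be drawn disjointly, with $a,b,a',b'$ leaving in that cyclic order.

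\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.75,yscale=0.55]
\draw[fill=gray!15] (0,0) rectangle (1,4); \node at (0.5,2) {$B_1$};
\draw[fill=gray!15] (3,2.5) rectangle (4,6); \node at (3.5,4.2) {$B_2$};
\draw[fill=gray!15] (6,0) rectangle (7,4); \node at (6.5,2) {$B_3$};
\draw[thick] (-3,1) node[left] {$a$} -- (0,1);
\draw[thick] (1,1) -- node[below] {$a_1$} (6,1);
\draw[thick] (7,1) -- (9,1) node[right] {$a'$};
\draw[thick] (0.5,0) -- (0.5,-0.7) -- (6.5,-0.7) -- (6.5,0);
\draw[thick] (3.5,-0.7) -- (3.5,-1.5) node[below] {$b$};
\draw[thick] (0,2) -- (-2,2) -- (-2,7) -- (3.5,7);
\draw[thick] (3.5,6) -- (3.5,7.8) node[above] {$b'$};
\draw[thick] (1,2) -- (3.5,2) node[right] {$b''$} -- (3.5,2.5);
\draw[thick] (0,3) -- (-1,3) -- (-1,5) -- node[above] {$s$} (3,5);
\draw[thick] (1,3) -- node[above] {$s_1$} (3,3);
\draw[thick] (4,3) -- node[above] {$s_2$} (6,3);
\draw[thick] (4,5) -- node[above] {$s_3$} (8,5) -- (8,3) -- (7,3);
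\draw[thick] (0.5,4) -- (0.5,4.4);
\draw[thick] (6.5,4) -- (6.5,4.4);
\end{tikzpicture}
\caption{The crossover. The line set $\ell$ is not drawn.}
\label{crossfig}
\end{figure}

Call a realization \emph{generic} at the crossover if it is generic at all three boxes, $s\neq b$, and $P\neq P'$ in $B_1$. These conditions are again open.

\begin{lemma}\label{crosslemma}
In a generic realization of the crossover, $a'=a$ and $b'=b$. Given any $a,b\in\ell$ and a basis of $\ell$ in which $b=\infty$, the generic realizations are parametrized by
\[ (s,\mu_1,\mu_2,f_1,f_2,f_3)\in\C\times\C^*\times\C\times(\C^N\setminus\ell)^3, \]
where $\mu_i$ and $f_i$ are the parameters of $B_i$ in Lemma \ref{boxlemma}.
\end{lemma}

\begin{proof}
In a generic translation box, $t=m\cap\ell=o$. So $b'=b''$, and both $B_1$ and $B_3$ have $t=b$. Choose a basis with $b=\infty$. By Lemma \ref{boxlemma}, the rows of $B_1$ are related by a translation by $\mu_1$, and $\mu_1\neq0$ because $P\neq P'$. Its second row says that this translation fixes $b'$. Therefore $b'=\infty=b$.

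Now all three boxes have $t=\infty$, and they translate by $\mu_1,\mu_2,\mu_3$. The point $s$ is finite, and the rows give
\[ s_3=s+\mu_2,\qquad s_3=s_2+\mu_3=s+\mu_1+\mu_2+\mu_3. \]
Hence $\mu_3=-\mu_1$, and $a'=a+\mu_1+\mu_3=a$. Conversely, for any values of the listed parameters, these formulas and Lemma \ref{boxlemma} give a unique generic realization.
\end{proof}

\subsection{Polynomial equations}\label{equations}
\begin{proposition}\label{encode}
Let $X^\circ$ be an affine variety defined over $\overline\Q$. There is a diagram $\D$ such that for every $N\geq3$ there are a smooth connected quasi-projective variety $\Omega$ and a morphism
\[ \phi:X^\circ\times\Omega\to R_N(\D) \]
which is a homeomorphism onto an open set $U$. The bundles defined by all the points and lines of the realization are trivial on $U$.
\end{proposition}

\begin{proof}
The equations of $X^\circ$ have coefficients in a number field. Introduce a variable for a primitive element of this field, and impose its minimal polynomial. This identifies $X^\circ$ with an open and closed subset of the solution set of a system with integer coefficients. Introducing further variables for intermediate sums and products, we may assume that every equation is of the form
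\[ \xi+\xi'=\xi''\qquad\text{or}\qquad \xi\,\xi'=\xi'', \]
where each symbol is a variable, $0$, or $1$.

For each sum take a translation box, with $t$ and $o$ labeled $\infty$ and rows labeled $0\mapsto\xi'$ and $\xi\mapsto\xi''$. For each product take a dilation box, with $t$ labeled $\infty$, $o$ labeled $0$, and rows labeled $1\mapsto\xi'$ and $\xi\mapsto\xi''$. For each variable and each of $0,1,\infty$, draw a tree outside the boxes joining the terminals with that label; use a short arc if there are none. Put the trees in general position, replace each crossing by a crossover, and add $\ell$. This is $\D$.

In a realization that is generic at all boxes and crossovers, all the wires of one tree carry the same point of $\ell$, by Lemma \ref{crosslemma}. We call it the value of the label. Let $U$ be the set of such realizations that also satisfy the following.
\begin{enumerate}
\item The values of $\infty,0,1$ are distinct. They can then be written as $[w_1]$, $[w_2]$, $[w_1+w_2]$. We require that $w_1$ can be scaled to have first coordinate $1$, and that the matrix $g=(w_1,w_2,e_3,\dots,e_N)$ is invertible, where $e_i$ is the standard basis of $\C^N$.
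\item No variable has the value of $\infty$. In the basis $w_1,w_2$ the values of the variables are then complex numbers. They solve the system, since by Lemma \ref{boxlemma} a sum box has $\mu=\xi'$ and a product box has $\lambda=\xi'$.
\item This solution lies in $X^\circ$.
\end{enumerate}
The set $U$ is open. The matrices $g$ in (1) form a Zariski open set $G\subset\C^{2N-1}$. Put
\[ \Omega=G\times(\C^N\setminus\C^2)^{\#\text{boxes}}\times(\C\times\C^*\times\C)^{\#\text{crossovers}}, \]
where the boxes inside crossovers are counted too. This is nonempty because $N\ge3$.

Given a point of $X^\circ\times\Omega$, first build a realization with $\ell=\C^2$ and $g=1$, using Lemmas \ref{boxlemma} and \ref{crosslemma}, and then apply $g$. At a crossover use the basis $(e_1,e_2)$ if its wire $b$ is labeled $\infty$, and the basis $(be_1+e_2,e_1)$ otherwise. Every solution in $X^\circ$ is allowed: in each sum or product box the $x_j$ are finite, and Lemma \ref{crosslemma} puts no condition on $a$ and $b$. This defines the morphism $\phi$. By the same two lemmas it is a bijection onto $U$ with continuous inverse.

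The formulas of Lemma \ref{boxlemma} and \eqref{rows} represent every point of the realization by a continuous nowhere zero vector on $U$. Every line is spanned by two such vectors that are independent throughout $U$. Namely, $\ell$ is spanned by $w_1,w_2$, and in each box
\[ u_j=\langle x_j,P\rangle,\qquad v_j=\langle z_j,P'\rangle,\qquad n=\langle o,P\rangle,\qquad m=\langle t,gf\rangle. \]
So all the bundles are trivial.
\end{proof}

\subsection{Proof of main theorem and consequences}
\begin{proof}[Proof of Theorem \ref{main}]
Take $\D$, $\phi$, $U$ from Proposition \ref{encode}. Proposition \ref{diagramgraph} gives $\Gamma_0$ and $S$ with $V(\Gamma_0,S)\cong R_N(\D)$. Put $\Gamma=\Gamma_0^S$, a connected graph that does not depend on $N$. Each $c_1(a_s)$ vanishes on $U$, so Proposition \ref{survive} applies.

By resolution of singularities \cite{H}, there is a smooth projective variety $W$, containing $X^\circ\times\Omega$ as a dense open set, such that the projection to $X^\circ$ extends to $p:W\to X$ and $\phi$ extends to $\bar\phi:W\to R_N(\D)$. Let $w=\dim_\C W$.

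We have $\bar\phi^{-1}(U)=X^\circ\times\Omega$. Indeed, suppose a sequence in $X^\circ\times\Omega$ converges to a point of $\bar\phi^{-1}(U)$. Its image converges in $U$, and $\phi$ is a homeomorphism onto $U$, so the sequence converges in $X^\circ\times\Omega$.

Consider the composite
\begin{multline*}
H^j(X)\xrightarrow{\ p^*\ }H^j(W)\cong H_{2w-j}(W)\xrightarrow{\ \bar\phi_*\ }H_{2w-j}(R_N(\D))\\
\longrightarrow H^\BM_{2w-j}(U)\cong H^j(X^\circ\times\Omega)\longrightarrow H^j(X^\circ).
\end{multline*}
The isomorphisms are Poincar\'e duality, and the last map is restriction to a slice $X^\circ\times\{\mathrm{pt}\}$. Proper pushforward and Poincar\'e duality both commute with restriction to open sets. So the composite is the restriction from $X$ to $X^\circ$. By Proposition \ref{survive}, the arrow into $H^\BM_{2w-j}(U)$ factors through $H_{2d-j}(\M_N(\Gamma))$, where $d=w+|S|(N-2)$.
\end{proof}

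\begin{proof}[Proof of Corollary \ref{groups}]
By Theorem \ref{main}, a subgroup of $H^j(X)$ that maps split injectively to $H^j(X^\circ)$ is a direct summand of $H_{2d-j}(\M_N(\Gamma))$. We find a pair $(X,X^\circ)$ for which $A$ is such a subgroup for all $2\le j\le r+1$.

Let $A_0$ be the torsion subgroup of $A$. Every finite group acts freely on some smooth complete intersection surface over $\overline\Q$ \cite[Proposition 15]{S}. Such a surface is simply connected, so its quotient is a smooth projective surface with the given fundamental group. Let $Y$ be such a quotient with $\pi_1(Y)=A_0$. The torsion subgroup of $H^2(Y)$ is isomorphic to $A_0$. Choose a retraction $\rho:H^2(Y)\to A_0$.

Let $\Delta\subset Y$ be a smooth connected very ample curve over $\overline\Q$ whose class is divisible by $|A_0|$, and put $Y^\circ=Y\setminus\Delta$. Consider the Gysin sequence
\[ H^0(\Delta)\to H^2(Y)\to H^2(Y^\circ)\to H^1(\Delta). \]
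The map $\rho$ kills the image of the first group, and the last group is free. So $\rho$ extends to $H^2(Y^\circ)$, and $A_0\to H^2(Y^\circ)$ is split injective.

Let $C$ be an elliptic curve over $\Q$ and $C^\circ$ the complement of its origin. Restriction is an isomorphism on $H^0$ and $H^1$. Take $X=Y\times C^n$ and $X^\circ=Y^\circ\times(C^\circ)^n$, with $n\geq\max\{r+1,\operatorname{rank}A\}$. By the K\"unneth theorem, the subgroup
\[ (H^0(Y)\oplus A_0)\otimes(H^0(C)\oplus H^1(C))^{\otimes n}\subset H^*(X) \]
maps split injectively to $H^*(X^\circ)$. In each degree $2\leq j\leq n$ it has $A_0\oplus\Z^n$, and hence $A$, as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{braids}]
Theorem \ref{main}, applied to $C^\circ\subset C$, gives a connected graph with $\odd(\M_N)>0$ for all $N\geq3$. Contract each of its $2$-colored edges to a crossing, to get an oriented link diagram.

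Vogel \cite{V} proved that an oriented link diagram can be turned into a closed braid diagram on $S^2$ by finitely many Reidemeister II moves, each made across a face between two edges that induce the same orientation on the boundary of that face. On graphs, each such move replaces $\Gamma$ by $\Gamma^s$ for a chord $s$. By Proposition \ref{monotone} it does not decrease $\odd$. The end result is a braid-like graph $\Gamma$ with $\odd(\M_N(\Gamma))>0$ for all $N\geq3$.

By \eqref{LZG}, this graph satisfies
\[ \dim H_*(\M_N(\Gamma);\Q)=P_N(\Gamma)(1)+2\odd(\M_N(\Gamma))>P_N(\Gamma)(1). \]
A union of concentric copies of $\Gamma$ is braid-like, and both the total Betti number and $P_N(\Gamma)(1)$ are multiplicative under disjoint union. Taking enough copies proves the second statement.
\end{proof}

\end{document}
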